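# Thermal QCD sum rules in the ρ⁰ channel beyond the dilute pion gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** For QCD with two massless flavors we derive a scaling relation for the Gibbs averages in the thermal operator product expansion of the ρ⁰ correlator. Through order $T^6$, with all pion interactions included, a scalar condensate with chiral Casimir $C$ scales as $\lambda^{C/3}$, where $\lambda=\langle\bar qq\rangle_T/\langle\bar qq\rangle_0$. The relation extends to nonscalar operators and to the correlator itself. This carries the vector–axial mixing theorem from order $T^4$ to order $T^6$, with mixing coefficient $(1-\lambda^{8/3})/2$. We also obtain the four-loop term $T^8\ln^2T$ of every scalar condensate, including the quark condensate, and find that the power law first fails there. Finally, at leading order in $1/N_c$ and under stated assumptions on Regge behavior and the spectrum, we bound the ρ-meson mass shift. The pion gas raises the mass by at most about 2 MeV for $T\le165$ MeV.

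## 1 Introduction

Thermal QCD sum rules [1] require the temperature dependence of the condensates as input. This is usually taken from a gas of noninteracting pions [2]. Hofmann, Gutsche and Faessler [3] proposed to go further by rescaling the vacuum part of a scalar operator of dimension $d$ with $\lambda_s^d$, up to anomalous dimensions. Here $\lambda_s^2=s_0(T)/s_0(0)$, and $s_0$ is the continuum threshold. Their relation rests on a hypothesis that ties $s_0$ to the QCD scale. Near $T=157$ MeV it gives a 25–30% drop of the gluon condensate and a 17.5% rise of the ρ mass.

Several results in the chiral limit need no such hypothesis. At order $T^2$ the vector and axial correlators mix [4], and the four-quark condensates change accordingly [5]. Eletsky and Ioffe [6] extended the mixing to order $T^4$. Gerber and Leutwyler [7] computed the quark condensate to three loops, that is, to order $T^6$ (see also [8]). The gluon condensate changes only at order $T^8$ [9]. To our knowledge these are the highest orders available. Later sum rule work continues to use dilute-gas estimates, sometimes supplemented by fitted terms [10–12].

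In this paper we derive the scaling relation from chiral symmetry. We determine all condensates and the full correlator through three loops, and all scalar condensates to leading logarithmic accuracy at four loops. The exponent turns out to be the chiral Casimir of the operator rather than its dimension.

Casimir exponents are known in other settings. Examples are the $l(l+1)/2$ law for magnetic anisotropy [13] and the low-order anomalous dimensions of sigma models near two dimensions [14]. What is shown here is that such a law survives the pion interactions through three loops, including the chiral logarithm and its scale, and by how much it fails afterwards. For the logarithms we use the methods of [15–17].

The ρ mass shift has been estimated with a pole ansatz [6] and with hadronic models [18–20], and these estimates are small. We replace the estimates by an inequality that allows arbitrarily many resonances with unknown couplings.

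Section 2 sets up the low-temperature expansion, and Section 3 classifies the operators. Their Gibbs averages are derived in Section 4 and applied to the sum rule in Section 5. Section 6 treats the ρ mass, and Section 7 discusses the results. Two appendices contain the longer calculations.

## 2 Thermal correlators and low-temperature expansion

Let $V^a_\mu$ and $A^a_\mu$ be the isovector vector and axial currents. We study

$$
\Pi^V_{\mu\nu}(q,T)=\frac i3\sum_a\int d^4x\,e^{iqx}\,\langle \mathrm T\,V^a_\mu(x)V^a_\nu(0)\rangle_T \tag{1}
$$

and its axial analogue at fixed nonzero Euclidean $q$. By isospin symmetry, (1) is the ρ⁰ correlator. Lorentz indices will mostly be suppressed.

We assume that chiral symmetry is spontaneously broken, so that the expansion for $T\to0$ is given by chiral perturbation theory [7,15]. The field $U=\exp(i\tau^a\phi^a)$ takes values on the unit sphere $S^3$. With $\theta=|\phi|$, the leading Euclidean Lagrangian is

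$$
\mathcal L_2=\frac{F^2}{2}g_{ij}\,\partial_\mu\phi^i\partial_\mu\phi^j,\qquad
g_{ij}=\delta_{ij}-\frac13\left(\theta^2\delta_{ij}-\phi^i\phi^j\right)+O(\phi^4), \tag{2}
$$

where $F\approx88$ MeV. All higher-derivative vertices are understood to be present. We use dimensional regularization and abbreviate

$$
\xi=\frac{T^2}{F^2},\qquad \int_k=\int\frac{d^3k}{(2\pi)^3\,2|\vec k|}\,\frac1{e^{|\vec k|/T}-1}.
$$

The free thermal propagator $\langle\phi^i(x)\phi^j(0)\rangle=\delta^{ij}G(x)$ satisfies

$$
G(0)=\xi/12,\qquad \partial_\mu G(0)=0,\qquad \partial^2G(0)=0. \tag{3}
$$

The last two relations hold in any dimension, so they may also be used inside counterterms.

The three-loop quark condensate is [7,8]

$$
\lambda\equiv\frac{\langle\bar qq\rangle_T}{\langle\bar qq\rangle_0}
=1-\frac\xi8-\frac{\xi^2}{384}-\frac{\xi^3}{288}\,\ell+\dots,\qquad \ell=\ln\frac{\Lambda_q}{T}. \tag{4}
$$

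The scale $\Lambda_q$ is fixed by the order-$p^4$ couplings of ππ scattering.

A QCD operator $\mathcal O$ is represented in the effective theory by the most general derivative expansion with the same transformation properties. We call this expansion its image. Vacuum and forward one-pion matrix elements of the image are given by tree graphs, because their loops contain no scale. We write

$$
\mathcal M_{\mathcal O}(k)=\sum_{a=1}^3\langle\pi^a(k)|\mathcal O|\pi^a(k)\rangle_{\rm conn}. \tag{5}
$$

## 3 Thermal Operator Product Expansion

We decompose each operator into irreducible representations of $SU(2)_L\times SU(2)_R$. Only isospin singlets have nonzero Gibbs averages. It therefore suffices to consider the isospin-singlet member of a representation $(j,j)$, to which we assign

$$
C=4j(j+1). \tag{6}
$$

The operator $\bar qq$ has $C=3$. The gluon operator $\alpha_sF^a_{\mu\nu}F^{a\,\mu\nu}$ and the flavor-singlet twist-two operators have $C=0$.

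At dimension six we use the basis of [3]:

$$
\begin{aligned}
P_{1},P_2&=\bar\psi_L\gamma_\mu\Gamma\psi_L\;\bar\psi_R\gamma^\mu\Gamma\psi_R, &\Gamma&=1,\ t^a,\\
P_{3},P_4&=(\bar\psi_L\gamma_\mu\Gamma\psi_L)^2+(L\to R), &\Gamma&=1,\ t^a,\\
P_{5},P_6&=\bar\psi_L\gamma_\mu\Gamma\psi_L\;\bar\psi_R\gamma^\mu\Gamma\psi_R, &\Gamma&=\tau^bt^a,\ \tau^b,
\end{aligned}
$$

where $t^a$ are the color matrices. The scalar combination in the ρ⁰ correlator is [3]

$$
S_6=\pi\alpha_s\left[\frac16\left(-\frac53P_4+\frac{32}9P_3-2P_5\right)+\frac19\left(P_4+2P_2\right)\right]. \tag{7}
$$

The operators $P_1,\dots,P_4$ have $C=0$, while $P_5$ and $P_6$ belong to $(1,1)$ and have $C=8$.

In a chirally symmetric scheme, renormalization mixes only operators in the same representation. A scaling factor that depends on $C$ alone therefore commutes with the anomalous mixing matrices and holds at every renormalization point.

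## 4 Gibbs averages

We show that every operator with Casimir $C$, whatever its dimension and spin, obeys

$$
\boxed{\;\langle\mathcal O\rangle_T=\lambda^{C/3}\left\{\langle\mathcal O\rangle_0+\int_k\big[\mathcal M_{\mathcal O}(k)-\mathcal M_{\mathcal O}(0)\big]\right\}+O(T^8)\;} \tag{8}
$$

Here and below, $O(T^n)$ allows for powers of $\ln T$ unless these are written out. For a Lorentz scalar, $\mathcal M_{\mathcal O}$ is independent of $k$ because $k^2=0$. Equation (8) then reduces to

$$
\langle\mathcal O\rangle_T=\lambda^{C/3}\langle\mathcal O\rangle_0+O(T^8). \tag{9}
$$

### 4.1 Scalar operators

We begin with the part of the image that has no derivatives. Section 4.2 shows that for a scalar nothing else contributes through $T^6$.

This part is an isospin-invariant function on $S^3$ in the representation $(j,j)$. It is therefore proportional to the spin-$j$ character of $SU(2)$ and equals $\langle\mathcal O\rangle_0Y_C$, with

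$$
\begin{aligned}
Y_C&=\frac{\sin(2j+1)\theta}{(2j+1)\sin\theta}\\
&=1-\frac C6\theta^2+\frac{C(3C-4)}{360}\theta^4-\frac{C(3C^2-12C+16)}{15120}\theta^6+O(\theta^8).
\end{aligned} \tag{10}
$$

We thus need the distribution of $\phi$ at a single point in the interacting theory.

Consider the cumulants of $h\cdot\phi(0)$ for a constant vector $h$. The odd ones vanish by isospin symmetry. A connected graph with $2n$ external legs carries at least $2n-1$ powers of $1/F^2$, so the cumulant of order $2n$ is $O(T^{4n-2})$. Through $T^6$, only the second and fourth cumulants can contribute.

The $T^6$ term of the fourth cumulant is a single graph, in which all four legs of the quartic vertex of (2) end at the origin. It is proportional to

$$
\int d^4x\,\left[(\phi\cdot\partial_\mu\phi)^2-\phi^2\,(\partial_\mu\phi)^2\right]_{\phi^i=h^iG(x)}=0. \tag{11}
$$

The integrand vanishes because $\phi$ and $\partial_\mu\phi$ are parallel in isospin space.

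Through three loops, $\phi(0)$ is therefore Gaussian. Define its full variance by $\langle\phi^i\phi^j\rangle_T=v\,\delta^{ij}$. All the nontrivial three-loop integrals and order-$p^4$ couplings are contained in $v$. Inserting the moments $3v$, $15v^2$ and $105v^3$ of $\theta^2$, $\theta^4$ and $\theta^6$ into (10) gives

$$
\begin{aligned}
\langle Y_C\rangle_T&=1-\frac C2v+\frac{C(3C-4)}{24}v^2-\frac{C(3C^2-12C+16)}{144}v^3+O(T^8)\\
&=\exp\left[-C\left(\frac v2+\frac{v^2}6+\frac{v^3}9\right)\right]+O(T^8).
\end{aligned} \tag{12}
$$

The exponent is linear in $C$. For $C=3$ the left-hand side is $\lambda+O(T^8)$. We can therefore eliminate $v$ without computing it:

$$
\langle Y_C\rangle_T=\lambda^{C/3}+O(T^8). \tag{13}
$$

### 4.2 O(3) invariant operators

We now treat the terms of the image that contain derivatives, for arbitrary Lorentz structure. Total derivatives contribute neither to the Gibbs average nor to (5). Terms with an odd number of derivatives drop out as well. They are odd under the Euclidean rotation $x\to-x$, which preserves the heat bath, and the flavor-summed tree matrix element (5) is even in $k$. Terms with six or more derivatives are $O(T^8)$.

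*Four derivatives.* At order $T^6$ only the part quadratic in $\phi$ contributes, contracted with a free propagator. This gives the $k^4$ term of the integral in (8). Multiplying it by $\lambda^{C/3}$ changes it only at order $T^8$.

*Two derivatives.* After integration by parts, each term has the form $f_{ij}(\phi)\,\partial_\mu\phi^i\partial_\nu\phi^j$. Here $f_{ij}$ is an isospin-invariant tensor field on $S^3$ in the representation $(j,j)$. We split it into three parts.

The antisymmetric part multiplies a tensor antisymmetric in $\mu\nu$, whose average vanishes. It is at least cubic in the fields and has no one-pion matrix element.

The symmetric traceless part begins with $\phi^i\phi^j-\frac13\theta^2\delta^{ij}$, so it has no one-pion matrix element either. Its average at order $T^6$ is a free Wick contraction. This vanishes by tracelessness and $\partial_\mu G(0)=0$.

The trace $g^{ij}f_{ij}$ is a function in the representation $(j,j)$ and hence a multiple of $Y_C$. We are left with $Y_CX_{\mu\nu}$, where $X_{\mu\nu}=F^2g_{ij}\partial_\mu\phi^i\partial_\nu\phi^j$. By (3) there are exactly three corrections of relative order $T^2$:

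- Contracting the fields in $Y_C$ gives the factor $1-\frac C2G(0)$.
- Contracting the fields in $g_{ij}$ gives $1-\frac23G(0)$.
- The tadpole of the quartic vertex multiplies the kinetic term by $1-\frac23G(0)$ and generates no mass. The propagator acquires the inverse factor.

The last two corrections cancel, and the first equals $\lambda^{C/3}+O(T^4)$. Hence

$$
\langle Y_CX_{\mu\nu}\rangle_T=\lambda^{C/3}\,\langle X_{\mu\nu}\rangle_{T}^{\rm free}+O(T^8). \tag{14}
$$

The free average is the $k^2$ term of the integral in (8).

For a scalar operator both derivative contributions vanish, since $k^2=0$. This justifies the identification $\langle Y_3\rangle_T=\lambda+O(T^8)$ used above, and completes the derivation of (8) and (9).

### 4.3 The four-loop logarithm

At order $T^8$ the leading term is a double logarithm. Appendix A shows that for every scalar operator

$$
\boxed{\;\langle\mathcal O\rangle_T=\lambda^{C/3}\left[1+\frac{C(C-3)}{17280}\,\xi^4\ell^2\right]\langle\mathcal O\rangle_0+O(T^8\ln T)\;} \tag{15}
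$$

and that the series (4) continues as

$$
\boxed{\;\lambda=1-\frac\xi8-\frac{\xi^2}{384}-\frac{\xi^3\ell}{288}+\frac{\xi^4\ell^2}{10368}+O(T^8\ln T)\;} \tag{16}
$$

For a nonzero condensate with $C\neq0,3$, the pure power law (9) thus holds through three loops and no further.

## 5 Sum Rule

We first apply these results to the operators of Section 3. The gluon condensate and $\langle P_1\rangle,\dots,\langle P_4\rangle$ are constant up to $O(T^8\ln T)$. For the gluon condensate this agrees with [9]. The two remaining four-quark condensates obey

$$
\frac{\langle P_{5,6}\rangle_T}{\langle P_{5,6}\rangle_0}
=1-\frac\xi3+\frac{\xi^2}{36}-\frac{\xi^3}{108}\left(\ell-\frac5{96}\right)+\frac{5\,\xi^4\ell^2}{1944}+O(T^8\ln T). \tag{17}
$$

The scalar dimension-six term of the sum rule becomes

$$
\langle S_6\rangle_T=\langle S_6\rangle_0+\frac13\left(1-\lambda^{8/3}\right)\langle\pi\alpha_sP_5\rangle_0+O(T^8). \tag{18}
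$$

No factorization has been assumed. If vacuum saturation is imposed at $T=0$, then $\langle P_3\rangle_0=\langle P_4\rangle_0=0$ and $\langle P_5\rangle_0=3\langle P_2\rangle_0$, so that $\langle S_6\rangle_T/\langle S_6\rangle_0=(9\lambda^{8/3}-2)/7$.

For the flavor-singlet twist-two operators, (8) shows that the free-gas values are exact through $T^6$. The $T^4$ and $T^6$ terms retained in [3] can now be combined with scalar terms of the same accuracy.

The result does not depend on truncating the operator product expansion. When $T$ is small compared with the Euclidean momentum $q$, all lines carrying $q$ can be expanded in the soft pion momenta. The current product in (1) then has a local image with $q$-dependent coefficients. Section 4 used only locality and global chiral covariance, so (8) applies to this image.

In terms of left- and right-handed currents,

$$
V^aV^a+A^aA^a=2(L^aL^a+R^aR^a),\qquad V^aV^a-A^aA^a=2(L^aR^a+R^aL^a).
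$$

These combinations have $C=0$ and $C=8$, respectively. For $J=V,A$ define

$$
\hat\Pi^{J}(q,T)=\Pi^{J}(q,0)+\int_k\big[\mathcal M_{J}(q,k)-\mathcal M_{J}(q,0)\big], \tag{19}
$$

where $\mathcal M_J$ is the forward current–pion amplitude (5), expanded through $k^4$. Applying (8) to the sum and the difference gives

$$
\boxed{\;\Pi^V(q,T)=(1-\epsilon)\,\hat\Pi^V(q,T)+\epsilon\,\hat\Pi^A(q,T)+O(T^8)\;} \tag{20}
$$

and the same with $V\leftrightarrow A$. The mixing coefficient is

$$
\epsilon=\frac{1-\lambda^{8/3}}2=\epsilon_0-\frac{\epsilon_0^2}2+\epsilon_0^3\left(\ln\frac{\Lambda_q}T-\frac5{96}\right)+O(T^8),\qquad \epsilon_0=\frac{T^2}{6F^2}. \tag{21}
$$

Equating (20) to the thermal dispersion integral at fixed $\vec q$ gives the sum rule through order $T^6$.

The first two terms of (21) reproduce [4] and [6]. The third is new, as is the statement that the one-pion terms in (19) mix with the same coefficient. Since (19) contains only pure powers of $T$, the first nonanalytic term of the ρ⁰ correlator is $\epsilon_0^3\ln(\Lambda_q/T)\,[\Pi^A(q,0)-\Pi^V(q,0)]$.

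## 6 Evaluation of the ρ-meson mass

The weights in (20) do not depend on $q$. Through $T^6$, the scalar condensates therefore only redistribute strength between the two vacuum spectra. A mass shift must come from the one-pion amplitude in (19).

We bound this shift for a ρ at rest, at first order in $1/N_c$. At this order the ρ is narrow and the pion gas is dilute, as is also assumed in [3]. Write $m=m_\rho$. We make three assumptions:

1. The forward πρ amplitude is meromorphic, with poles of isospin 0 or 1 only.
2. Its Regge intercepts lie below one.
3. Apart from the pion and the ω, which is degenerate with the ρ at large $N_c$, every meson coupling to πρ has mass at least $m_*>m$.

We use Weinberg's results for massless pions [21]. The collinear amplitude for $\alpha\to\beta\pi^a$ has modulus $|m_\alpha^2-m_\beta^2|\,|X^a_{\beta\alpha}|/F$, with Hermitian, helicity-conserving matrices $X^a$. Under assumptions 1 and 2 these obey the Adler–Weisberger relation $[X^a,X^b]=i\varepsilon^{abc}I^c$, where $I^c$ is the isospin.

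Fix the helicity $h$ of the ρ. The matrix element of $X^a$ between $\rho^b$ and a meson $n$ is $x_n(I^a)_{cb}$ for an isovector with index $c$, and $x_n\delta^{ab}$ for an isoscalar. Between ρ states the commutator becomes $\sum_n|x_n|^2=1$.

Let $w_{nh}=\sum|X^a_{n\rho^0}|^2$, summed over $a$ and over the charge states of $n$. This equals $2|x_n|^2$ for an isovector and $|x_n|^2$ for an isoscalar. Summing over the three helicities gives

$$
w_{nh}\ge0,\qquad \sum_{n,h}w_{nh}\le6. \tag{22}
$$

The pion occurs only for $h=0$. The collinear amplitude for ρ→ππ is $gm$, where $g=g_{\rho\pi\pi}$, so its weight is $w_\pi=2g^2F^2/m^2$.

Let $\mathcal T_h(k)$ be the forward amplitude at pion energy $k$, summed over pion flavors. It is even in $k$ by crossing and vanishes at $k=0$ by Adler's theorem. Its poles lie at $k=\pm k_n$, with $k_n=(m_n^2-m^2)/2m$. The once-subtracted dispersion relation is therefore

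$$
\mathcal T_h(k)=\frac{4m}{F^2}\sum_nw_{nh}\,\frac{k_n\,k^2}{k_n^2-k^2}. \tag{23}
$$

We insert this into the standard relation $\delta m^2=-\frac13\sum_h\int_k\mathrm{Re}\,\mathcal T_h$ [19,22] and obtain

$$
\delta m=-\frac{T^3}{6\pi^2F^2}\sum_{n,h}w_{nh}\,H\!\left(\frac{k_n}T\right),\qquad
H(y)=\mathrm P\!\int_0^\infty\frac{x^3\,dx}{e^x-1}\,\frac y{y^2-x^2}. \tag{24}
$$

No expansion in $T$ has been made here.

The function $H$ is odd and bounded. Appendix B shows that $H(y)>0$ for $y\ge3$ and $H(y)<0$ for $0<y\le5/2$. The ω has $k_n=0$ and drops out. With $k_*=(m_*^2-m^2)/2m$, every heavier meson lowers the mass when $T\le k_*/3$. Keeping only the pion pole, at $k_\pi=-m/2$, gives

$$
\boxed{\;\delta m\le\frac{g^2T^3}{3\pi^2m^2}\,H\!\left(\frac m{2T}\right)\qquad\text{for }T\le\frac{m_*^2-m^2}{6m}\;} \tag{25}
$$

The pion-loop shift of the kind computed in [18] is thus an upper bound on the full pion-gas shift.

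For $T\to0$ there is also a lower bound. The function $yH(y)$ is bounded and tends to $\pi^4/15$, so (22) allows the limit to be taken inside the sum. We find

$$
\frac{2\pi^2g^2}{45m^3}-\frac{\pi^2(6-w_\pi)}{90F^2k_*}\;\le\;\lim_{T\to0}\frac{\delta m}{T^4}\;\le\;\frac{2\pi^2g^2}{45m^3}. \tag{26}
$$

We take $m=775$ MeV, $g=6.0$ and $m_*=1170$ MeV, the mass of the $h_1$. By (26), the coefficient of $(T/100\text{ MeV})^4$ in $\delta m$ lies between $-11$ MeV and $+3.4$ MeV. The small negative estimate of [6] falls inside this range.

The bound (25) applies up to $T=165$ MeV. The series (B.3) gives the following values.

| $T$ (MeV) | 100 | 111 | 129 | 155 |
|---|---|---|---|---|
| $y=m/2T$ | 3.875 | 3.5 | 3 | 2.5 |
| $H(y)$ | 1.00 | 0.76 | 0.36 | −0.11 |
| upper bound on $\delta m$ (MeV) | 2.0 | 2.1 | 1.6 | −0.8 |

The bound has a single maximum in $T$ (Appendix B), of about 2 MeV. Between 155 and 165 MeV it forces the shift to be negative.

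## 7 Summary and Discussion

We have replaced the scaling hypothesis of [3] by the relation (8), which follows from chiral symmetry and holds through three loops for operators of any dimension and spin. It extends the mixing theorem to order $T^6$. The only input beyond vacuum correlators and one-pion amplitudes is the known thermal quark condensate. Equations (15) and (16) add the leading four-loop logarithm of every scalar condensate and give the first violation of the power law.

Scaling with $\lambda_s^d$ is incompatible with these results. The gluon condensate has no one-pion term in the chiral limit, so it would force $\lambda_s=1+O(T^8)$. The condensates $\langle P_{5,6}\rangle$ would then keep their dilute-gas form $1-\xi/3$ and miss the $\xi^2$ term of (17). The rise of the ρ mass by about 130 MeV found in [3] at 157 MeV also conflicts with (25), which requires a negative shift there.

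The results of Sections 4 and 5 are asymptotic expansions for massless quarks at any fixed $N_c$. They do not describe the transition region or the exponentially suppressed contributions of heavier hadrons. The mass bounds concern the pion-gas contribution at leading order in $1/N_c$ and depend on the three assumptions of Section 6. We have not bounded the corrections at $N_c=3$, such as those from the ρ width, or the effects of other thermal mesons.

## Appendix A

Here we derive (15) and (16).

*Reduction to ππ scattering.* Add $J\int d^3x\,\mathcal O$ to the Hamiltonian. Then $\langle\mathcal O\rangle_T-\langle\mathcal O\rangle_0=-\partial P/\partial J$ at $J=0$, where $P$ is the thermal pressure. If $J$ is counted as order $p^2$, the $T^8$ term belongs to order $p^{10}$ of the pressure.

Choose the renormalization scale of the effective theory equal to $T$. All logarithms then reside in the running couplings. With

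$$
L=\frac1{16\pi^2}\ln\frac{\Lambda_q^2}{T^2}=\frac{\ell}{8\pi^2},
$$

the couplings of order $p^4$ grow like $L$ and those of order $p^6$ like $L^2$ [15,16].

At order $p^{10}$, graphs with three or four loops contain at most one power of $L$. Graphs with fewer than two loops only renormalize the vacuum energy and the pion mass, and give no term $JT^8$. The double logarithm therefore comes from two-loop graphs. These are figure-eight graphs, with possible two-point insertions, and they sum to

$$
\delta P=\frac12\int_{k_1}\int_{k_2}\bar{\mathcal T},\qquad
\bar{\mathcal T}=3\big[A(s,t,u)+A(u,s,t)+3A(t,u,s)\big]_{t=0}. \tag{A.1}
$$

Here $A$ is the usual ππ amplitude, evaluated at tree level with the running couplings.

Put $\nu=2k_1\cdot k_2$. The angular average of $\nu^2$ is $\frac{16}3|\vec k_1|^2|\vec k_2|^2$, and $\int_k|\vec k|^2=\pi^2T^4/60$. Hence

$$
\bar{\mathcal T}=a\,\nu^2\quad\Longrightarrow\quad\delta P=\frac{a\,\pi^4T^8}{1350}. \tag{A.2}
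$$

*Violation of the power law.* Normalize $\langle\mathcal O\rangle_0=1$; the general case follows by linearity. Couple $J$ to

$$
W=\mathcal O-\frac C3\,\frac{\bar qq}{\langle\bar qq\rangle_0}.
$$

By (10), the derivative-free image of $W$ is a constant plus $C(C-3)\theta^4/120+O(\theta^6)$. The pions thus remain massless. In units with $F=1$, the lowest-order amplitude is

$$
A=s+\kappa,\qquad \kappa=-\frac{J\,C(C-3)}{15}. \tag{A.3}
$$

The nonlogarithmic parts of the derivative couplings of $W$ contribute at most $T^8\ln T$.

For massless pions, the leading-logarithmic running is fixed by two-particle cuts [17]. Expand the isospin amplitudes as $T^I=\sum_lt^I_l(s)P_l(\cos\vartheta)$ and define

$$
S^I=\frac12\sum_l\frac{(t^I_l)^2}{2l+1}P_l(\cos\vartheta),\qquad \cos\vartheta=\frac{t-u}s.
$$

The running is then

$$
\frac{dA}{dL}=\frac{S^0-S^2}3(s,t,u)+\frac{S^2+S^1}2(t,s,u)+\frac{S^2+S^1}2(u,s,t). \tag{A.4}
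$$

For $A=s$ we have $(T^0,T^1,T^2)=(2s,\,t-u,\,-s)$. The right-hand side of (A.4) is then

$$
B=\tfrac12s^2+\tfrac16(t-u)^2.
$$

The coupling $\kappa$ adds $(5\kappa,0,2\kappa)$ to the isospin amplitudes. Its interference with $A=s$ gives $S^0=10\kappa s$ and $S^2=-2\kappa s$, so that $dA/dL\supset5\kappa s$. Through one loop,

$$
A=\kappa+(1+5\kappa L)\,s+LB.
$$

At the next order, two terms of $dA/dL$ are linear in $\kappa$. The square of $(1+5\kappa L)s$ gives $10\kappa LB$. The other term is the interference of $\kappa$ with the S waves of $LB$. Both $B(s,t,u)$ and $B(t,u,s)$ have angular average $5s^2/9$. This gives $S^0=\frac{125}9\kappa Ls^2$ and $S^2=\frac{20}9\kappa Ls^2$. Together,

$$
\frac{dA}{dL}\supset\kappa L\left[10B+\frac{35}9s^2+\frac{10}9(t^2+u^2)\right]
=\kappa L\left[\frac{85}9s^2+\frac{20}9(t-u)^2\right]. \tag{A.5}
$$

An amplitude $\alpha s^2+\beta(t-u)^2$ has $\bar{\mathcal T}=6(\alpha+7\beta)\nu^2$. Integrating (A.5), we find

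$$
a=10L+75\kappa L^2. \tag{A.6}
$$

Equations (A.2) and (A.3) now give

$$
\langle W\rangle_T\supset\frac{C(C-3)}{15}\cdot\frac{75\,\pi^4L^2\xi^4}{1350}=\frac{C(C-3)}{17280}\,\xi^4\ell^2. \tag{A.7}
$$

The terms of $\lambda^{C/3}$ that are nonlinear in $\lambda-1$ contain at most one logarithm at order $T^8$. This establishes (15).

*The quark condensate.* For $\mathcal O=\bar qq/\langle\bar qq\rangle_0$ the source is a quark mass. Thus $J=-F^2M^2$, where $M$ is the pion mass. The terms of the two-loop amplitude [23] that produce $\nu^2$ in (A.1) are

$$
A\supset\frac{b_3s^2+b_4(t-u)^2}{F_\pi^4}+\frac{b_5s^3+b_6\,s(t-u)^2}{F_\pi^6}.
$$

The amplitude is scale independent, so the leading running of its couplings follows from its explicit logarithms by the replacement $\ln(M^2/\mu^2)/16\pi^2\to-L$. Equations (6) and (B.1) of [23] give

$$
b_3=\frac L2-\frac{40}9\frac{M^2L^2}{F^2},\quad
b_4=\frac L6+\frac56\frac{M^2L^2}{F^2},\quad
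b_5=\frac{85}{72}L^2,\quad b_6=\frac5{24}L^2.
$$

To the same accuracy, $F_\pi=F(1+M^2L/F^2)$. Setting $s=2M^2+\nu$ and $u=2M^2-\nu$, we obtain

$$
a=\frac{3(2b_3+14b_4)}{F_\pi^4}+\frac{3(12b_5-4b_6)M^2}{F^6}
=\frac{10L}{F^4}+\frac{25}3\frac{M^2L^2}{F^6}. \tag{A.8}
$$

Since $\lambda-1=F^{-2}\,\partial P/\partial M^2$, the last term contributes $\pi^4L^2\xi^4/162=\xi^4\ell^2/10368$. This establishes (16).

*Checks.* The term $10L/F^4$ gives $\delta P=\pi^2T^8\ell/(1080F^4)$, which is the known three-loop logarithm of the pressure [7,8]. Iterating (A.4) at $\kappa=0$ reproduces $b_5$ and $b_6$.

The number $25/3$ also follows from the two-particle cut in the forward direction. With $F=1$, the tree S waves for $I=0,2$ are $2s-M^2$ and $2M^2-s$. To first order in $M^2$, the one-loop logarithms have no $I=1$ part, and their S waves are $5L\sigma$ and $2L\sigma$ with $\sigma=(5s^2-16M^2s)/9$. The interference, weighted with $2I+1$, is

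$$
\big[5(2s-M^2)+10(2M^2-s)\big]L\sigma=\tfrac{25}3M^2s^2L+O(M^4).
$$

## Appendix B

Here we establish the properties of $H$ used in Section 6. Let $f(x)=x^3/(e^x-1)$ and $y>0$. The substitution $x=ye^{\pm u}$ in (24) gives

$$
H(y)=\int_0^\infty\frac{f(ye^{-u})-f(ye^{u})}{2\sinh u}\,du. \tag{B.1}
$$

The logarithmic derivative

$$
\frac{d\ln f}{d\ln x}=3-\frac x{1-e^{-x}} \tag{B.2}
$$

is strictly decreasing. For each $u>0$, the ratio $f(ye^{-u})/f(y)$ therefore increases with $y$, while $f(ye^u)/f(y)$ decreases. It follows that $H/f$ is strictly increasing, so $H$ has at most one positive zero.

Binet's formula for the digamma function gives, with $z=y/2\pi$,

$$
H(y)=\frac{y^3}2\left[-\gamma_E-\ln z+\sum_{n\ge1}\frac{z^2}{n(n^2+z^2)}\right]-\frac{\pi^2y}6. \tag{B.3}
$$

The bracket equals $\mathrm{Re}\,\psi(iz)-\ln z$. Hence $H$ is continuous, vanishes at $y=0$, and behaves as $\pi^4/(15y)$ at large $y$.

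The bracket is $0.512$ at $y=5/2$ and $0.392$ at $y=3$. This gives $H(5/2)=-0.11$ and $H(3)=0.36$. The only positive zero lies between these two points, which proves the sign statements.

Finally, the right-hand side of (25) is proportional to $H(y)/y^3$. The quantity $-y^4\,d(H/y^3)/dy$ is given by (B.1) with $f$ replaced by

$$
3f-xf'=\frac{x^4}{4\sinh^2(x/2)}.
$$

The logarithmic derivative of this function, $4-x\coth(x/2)$, is again strictly decreasing. By the same argument $H/y^3$ has only one stationary point, which is its maximum.

## References

1. A. I. Bochkarev and M. E. Shaposhnikov, Nucl. Phys. B 268 (1986) 220.
2. T. Hatsuda, Y. Koike and S. H. Lee, Nucl. Phys. B 394 (1993) 221.
3. R. Hofmann, Th. Gutsche and A. Faessler, hep-ph/9907351.
4. M. Dey, V. L. Eletsky and B. L. Ioffe, Phys. Lett. B 252 (1990) 620.
5. V. L. Eletsky, Phys. Lett. B 299 (1993) 111.
6. V. L. Eletsky and B. L. Ioffe, Phys. Rev. D 51 (1995) 2371, hep-ph/9405371.
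7. P. Gerber and H. Leutwyler, Nucl. Phys. B 321 (1989) 387.
8. C. P. Hofmann, hep-ph/9706418.
9. H. Leutwyler, in *Effective Field Theories of the Standard Model* (Dobogókő, 1991), ed. U.-G. Meißner, World Scientific.
10. P. M. Hohler and R. Rapp, arXiv:1311.2921.
11. P. Gubler and D. Satow, arXiv:1812.00385.
12. H. Matsuda, P. Gubler and K. Hattori, arXiv:2605.27347.
13. C. Zener, Phys. Rev. 96 (1954) 1335; H. B. Callen and E. Callen, J. Phys. Chem. Solids 27 (1966) 1271.
14. F. Wegner, Nucl. Phys. B 280 (1987) 193.
15. S. Weinberg, Physica A 96 (1979) 327.
16. G. Colangelo, Phys. Lett. B 350 (1995) 85, hep-ph/9502285.
17. N. Kivel, M. V. Polyakov and A. Vladimirov, Phys. Rev. Lett. 101 (2008) 262001; J. Koschinski, M. V. Polyakov and A. Vladimirov, arXiv:1004.2197.
18. C. Gale and J. I. Kapusta, Nucl. Phys. B 357 (1991) 65.
19. V. L. Eletsky and J. I. Kapusta, nucl-th/9810052.
20. R. Rapp and C. Gale, hep-ph/9902268.
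21. S. Weinberg, Phys. Rev. 177 (1969) 2604; Phys. Rev. Lett. 65 (1990) 1177.
22. H. Leutwyler and A. V. Smilga, Nucl. Phys. B 342 (1990) 302.
23. J. Bijnens, G. Colangelo, G. Ecker, J. Gasser and M. E. Sainio, Phys. Lett. B 374 (1996) 210, hep-ph/9511397.
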